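\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{problem*}{Problem}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[Generic sharp transitivity]{A short proof of the bound on the degree of generic sharp transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

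\begin{abstract}
Alt\i{}nel and Wiscons proved the bound $t\le r+2$ for generically sharply $t$-transitive groups of finite Morley rank on sets of rank $r\ge1$, assuming that a certain stabilizer is an $L$-group. We give a shorter proof, based on rank computations, in which that assumption is not needed. The only simple group that has to be recognized along the way is $\PGL_2$ in rank $3$.

The main step is to show that an arbitrary connected group of finite Morley rank with a faithful definable action of $\Sym(n)$ has rank at least $n-2$, and to describe the case of equality.
\end{abstract}
\maketitle

\section{Introduction}

A group acts generically $t$-transitively on $X$ when a single orbit fills all of $X^t$ except for a part of lower dimension. The model example is $\PGL_{r+1}(F)$ on $\mathbb{P}^r(F)$, where exactly one group element carries a given projective frame to another, so that $t=r+2$. After early work of Gropp~\cite{GrU92}, such actions were studied by Popov for algebraic groups~\cite{PoV07} and by Borovik and Cherlin for groups of finite Morley rank~\cite{BoCh08}.

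\subsection{The problem}
Our reference for groups of finite Morley rank is~\cite{BoNe94}. We write $\rk$ for Morley rank, and \emph{definable} covers interpretable. A \emph{permutation group of finite Morley rank} $(G,X)$ is a faithful action that is definable in a structure of finite Morley rank.

\begin{definition*}
Such an action is \emph{generically $t$-transitive} if some $G$-orbit $\mathcal{O}\subseteq X^t$ satisfies $\rk(X^t\setminus\mathcal{O})<\rk X^t$. It is \emph{generically sharply $t$-transitive} if, in addition, $G$ acts regularly on $\mathcal{O}$.
\end{definition*}

Borovik and Cherlin asked whether the model example is the only transitive and generically $(r+2)$-transitive action on a set of rank $r\ge1$ \cite[Problem~9]{BoCh08}. The answer is positive for $r=1$ by a theorem of Hrushovski, and for $r=2$ by~\cite{AlWi18}. It is also positive for algebraic actions, by Freitag and Moosa in characteristic $0$~\cite{FrMo25} and by Karhum\"aki and Ramsey in general~\cite{KaRa26}. The latter paper further derives a positive answer from the Cherlin--Zilber conjecture. Alt\i{}nel and Wiscons isolated the following part of the question.

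\begin{problem*}[{see \cite[Problem~2]{AlWi24b}}]
Prove that generic sharp $t$-transitivity on a set of rank $r\ge1$ forces $t\le r+2$.
\end{problem*}

\subsection{The theorem}
The main theorem of~\cite{AlWi24b} solves this problem when the pointwise stabilizer of a generic $(t-1)$-tuple is an \emph{$L$-group}, that is, when its definable simple sections of odd type are algebraic. We reprove that theorem by an argument that places no condition on the stabilizer.

\begin{maintheorem}
If a permutation group $(G,X)$ of finite Morley rank is generically sharply $t$-transitive and $\rk X=r\ge1$, then $t\le r+2$.
\end{maintheorem}

\subsection{The strategy}
We start as in \cite{AlWi18,AlWi24b}. Fix $(x_1,\ldots,x_t)\in\mathcal{O}$, and let $H$ and $K$ be the pointwise stabilizers of the first $t-1$ and the first $t-2$ entries. Then $H$ is connected of rank $r$, and $\Sym(t-1)$ acts faithfully on it. If $t\ge r+3$, Proposition~\ref{p.Sym} leaves two possibilities: $H$ is elementary abelian, or $H$ is nonsolvable of rank $3$. As in~\cite{AlWi24b}, both are excluded inside $K$.

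Each of these three steps has a different proof here. Proposition~\ref{p.Sym} treats all simple groups of rank at least $4$ by a single induction. The elementary abelian case follows from the commutator calculation behind It\^o's theorem on products of abelian groups. The rank $3$ case, which in~\cite{AlWi24b} requires an analysis of simple groups of rank $6$ and the main theorem of~\cite{DeJa16}, follows from two estimates for the rank of one class of involutions.

\subsection{Regarding the \texorpdfstring{$L$}{L}-hypothesis}
In~\cite{AlWi24b}, the simple sections of $H$ are sorted by type. Odd type is covered by the $L$-hypothesis, even and mixed type by the classification~\cite{ABC08}, and degenerate type by~\cite{AlWi24a}. The simple algebraic groups are then examined family by family. We need none of these steps. One reason is that we aim lower: for $\Sym(n)$ acting on a nonsolvable group $H$, with $n$ large, those papers obtain $\rk H\ge n$, whereas we only prove $\rk H\ge n-1$, which suffices.

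Apart from basic theory, the results we quote are stated below as Facts. The substantial ones are Hrushovski's theorem, the description of groups of rank at most $3$, and Dickson's bound for linear representations of $\Sym(n)$. No result of~\cite{AlWi24b} is used.

\section{Three ingredients}

Groups have finite Morley rank, their actions are definable, and actions on groups are by automorphisms. A definable subset of a set of degree $1$ is \emph{generic} if it has full rank. We freely use the definability and additivity of rank, the descending chain condition, and the existence of a uniform bound on the sizes of the finite sets in a definable family. We write $U_u$ for the stabilizer of a point $u$ in $U$, and $g^U$ for the set of $U$-conjugates of $g$.

The following standard observation is used throughout.

\begin{lemma}\label{l.Coset}
Let $U$ be a connected definable subgroup of some group. If the elements of a generic subset of a coset $gU$ have square $1$, then $U$ is abelian and all elements of $gU$ have square $1$.
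\end{lemma}
\begin{proof}
We may take $g^2=1$. Then $U^-=\{u\in U: u^g=u^{-1}\}$ is generic in $U$. If $u,v,uv\in U^-$, then $u$ and $v$ commute. So each $u\in U^-$ has a generic centralizer in $U$ and is central. Hence $U$ is abelian, and $U^-$ is a generic subgroup, which must be $U$.
\end{proof}

\subsection{Generic products of abelian subgroups}

It\^o proved that a product of two abelian subgroups is metabelian~\cite{ItN55}. His calculation still works when the product is only generic.

\begin{proposition}\label{p.Ito}
Let $A$ and $B$ be connected definable abelian subgroups of a connected group $K$. If $A\cap B=1$ and $\rk A+\rk B=\rk K$, then $K$ is metabelian.
\end{proposition}
\begin{proof}
The sets $AB$ and $BA$ are generic in $K$; in particular $K=\langle A,B\rangle$. We may work in a sufficiently saturated structure. Let $D$ be the smallest definable subgroup containing $[a,b]$ for a generic set of pairs $(a,b)\in A\times B$, and name parameters for all these groups.

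Take independent generic elements $a,\alpha\in A$ and $b,\beta\in B$. Then $b\alpha$ is generic in $K$ over $a$, and $a\beta$ is generic in $K$ over $b$. So we can write $b\alpha=a_1b_1$ and $a\beta=b_2a_2$ with $a_i\in A$ and $b_i\in B$, and both $(a,b_1)$ and $(a_2,b)$ are generic in $A\times B$. As $A$ and $B$ are abelian,
\begin{equation}\label{e.Ito}
[c,b]^{\alpha}=[c,b_1]\quad\text{and}\quad[a,d]^{\beta}=[a_2,d]\qquad\text{for all }c\in A,\ d\in B.
\end{equation}

In particular $[a,b]\in\alpha D\alpha^{-1}$. Since $(a,b)$ is generic over $\alpha$, minimality gives $D\le\alpha D\alpha^{-1}$, and equality follows by comparing rank and degree. Thus a generic element of $A$ normalizes $D$, and so does all of $A$. The same holds for $B$, so $D$ is normal in $K$. Modulo $D$, the connected groups $A$ and $B$ commute generically and hence commute. Therefore $K/D$ is abelian.

By \eqref{e.Ito} again, $[a,b]^{\alpha\beta}=[a_2,b_1]=[a,b]^{\beta\alpha}$. So $z=[\alpha^{-1},\beta^{-1}]$ centralizes $[a,b]$, and minimality gives $D\le C_K(z)$. Now $C_K(D)$ contains $z$, the commutator of a generic pair, so $D\le C_K(D)$.
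\end{proof}

\subsection{Actions with finite fixed-point sets}

The next result adapts the familiar generic covering argument for cosets of almost self-normalizing subgroups; compare \cite{ChJa04,DeWi20}.

\begin{proposition}\label{p.Regular}
Let a connected group $M$ act transitively on a set $O$ so that every nontrivial element has finitely many fixed points. If a Klein four-group $V$ of permutations of $O$ commutes with $M$, then $M$ acts regularly.
\end{proposition}
\begin{proof}
By transitivity, $V$ acts freely, and since $M$ is connected, $O$ is infinite. Suppose that $Q=M_u\ne1$ for some $u\in O$. Then $M$ is nonabelian, as otherwise $Q$ would fix every point. By Lemma~\ref{l.Coset}, generic elements of $M$ do not have square $1$. We shall use the following principle three times.
\begin{itemize}
\item[$(*)$] Let $U$ be the pointwise stabilizer of a finite set $\Lambda\subseteq O$, and let $k\in\{1,2\}$. Suppose that $W\subseteq M$ is nonempty and definable, that $\rk W=\rk U$, and that $1\ne w^k\in U$ for all $w\in W$. Then the conjugates of $W$ cover a generic subset of $M$.
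\end{itemize}
Indeed, if $hwh^{-1}=g$, then $h$ maps $\Lambda$ into the finite fixed-point set of $g^k$, so $h$ lies in one of finitely many cosets of $U$. Thus the map $(w,h)\mapsto hwh^{-1}$ on $W\times M$ has fibers of rank at most $\rk U$, which proves $(*)$.

Choose a nontrivial element with as many fixed points as possible, and let $\Lambda$ be its fixed-point set. By $(*)$ with $W=U\setminus\{1\}$, a generic $g\in M$ also has this maximal number of fixed points. As $g^2\ne1$, the element $g^2$ has no further fixed points. So generic elements of $M$ have no $2$-cycles on $O$.

For $1\ne v\in V$, the set $W_v=\{g\in M: gu=vu\}$ is a coset of $Q$, and its elements swap $u$ and $vu$. By $(*)$ with $U=Q$ and $k=2$, the set of $g\in W_v$ with $g^2\ne1$ is empty or has rank less than $\rk Q$. Applying Lemma~\ref{l.Coset} to each coset of $Q^\circ$ in $W_v$, we find that all elements of $W_v$ are involutions. Hence they all invert $Q$.

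For distinct nontrivial $v,v'\in V$ we have $W_vW_{v'}\subseteq W_{vv'}$, so an element of this product both centralizes and inverts $Q$. Thus $Q$ has exponent $2$. By $(*)$ with $W=Q\setminus\{1\}$, generic elements of $M$ are involutions, a contradiction.
\end{proof}

\subsection{Actions of \texorpdfstring{$\Sym(n)$}{Sym(n)} on connected groups}

\begin{proposition}\label{p.Sym}
Let $n\ge3$, and let $\Sym(n)$ act faithfully on a connected group $H$ with $\rk H\le n-2$. Then $\rk H=n-2$, and either $H$ is an elementary abelian $p$-group, or $n=5$ and $H$ is nonsolvable.
\end{proposition}

The second alternative does occur: in characteristic $5$, the group $\Sym(5)\cong\PGL_2(\mathbb{F}_5)$ acts faithfully on both $\PGL_2(F)$ and $\SL_2(F)$. Before the proof, we collect what is needed about small groups and about modules.

\begin{fact}\label{f.Structure}
Let $H$ be a nontrivial connected group.
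\begin{enumerate}
\item\label{f.Small} If $\rk H=1$, then $H$ is abelian, and if $\rk H=2$, then $H$ is solvable. If $H$ is nonsolvable of rank $3$, then $Z(H)$ is finite and $H/Z(H)$ is definably isomorphic to $\PGL_2(F)$ for an algebraically closed field $F$ of rank $1$ \textup{\cite{ReJ75,ChG79,FrO18}}.
\item\label{f.Hru} If $H$ is simple and has a definable subgroup of corank $1$, then $\rk H=3$ \textup{(Hrushovski; see \cite[Theorem~11.98]{BoNe94})}.
\item\label{f.Socle} The solvable radical of $H$ is definable. If it is trivial, then the socle of $H$ is a direct product of finitely many infinite definable simple groups \textup{\cite[Theorems~7.3 and~7.8]{BoNe94}}.
\item\label{f.Inner} A definable group of automorphisms of $\PGL_2(F)$, with $F$ algebraically closed, consists of inner automorphisms \textup{\cite[Theorem~8.4]{BoNe94}}.
\end{enumerate}
\end{fact}

If $H$ is connected with finite center, then a faithful action on $H$ remains faithful on $H/Z(H)$. Indeed, for $\sigma$ in the kernel, $h\mapsto h^{-1}h^\sigma$ is a definable homomorphism from $H$ to a finite group.

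\begin{lemma}\label{l.Rank3}
Let $H$ be connected and nonsolvable of rank $3$, and let $P$ act faithfully on $H$. Then $P$ embeds definably in $H/Z(H)\cong\PGL_2(F)$, and:
\begin{enumerate}
\item\label{l.Cent} definable abelian subgroups of $H$ have rank at most $1$, as does $C_H(\sigma)$ for $1\ne\sigma\in P$;
\item\label{l.S4} a copy of $\Sym(4)$ in $P$ normalizes no proper infinite definable subgroup of $H$ or of $\PGL_2(F)$;
\item\label{l.S6} $P$ is isomorphic to neither $\Sym(6)$ nor $\Alt(7)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The embedding comes from Fact~\ref{f.Structure}\eqref{f.Small} and~\eqref{f.Inner}, and we may assume $H=\PGL_2(F)$. In this group, the centralizer of a nontrivial element has rank $1$, and it is abelian unless the element is an involution. This gives \eqref{l.Cent}. It also excludes $\Alt(7)$, in which a $3$-cycle centralizes $\Alt(4)$.

A proper infinite definable subgroup is solvable-by-finite, so its Zariski closure is proper. It therefore lies in a Borel subgroup or in the normalizer of a maximal torus, and is metabelian. By simplicity, the same applies to its normalizer. As $\Sym(4)$ is not metabelian, \eqref{l.S4} follows. This also excludes $\Sym(6)$, in which a transposition centralizes $\Sym(4)$.
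\end{proof}

The abelian case of Proposition~\ref{p.Sym} is due to Corredor, Deloro, and Wiscons~\cite{CDW23}. We deduce it from linear representation theory by the enveloping algebra argument that Borovik gave in exponent $p$~\cite{BoA20}.

\begin{fact}[{\cite{DiL08,JaG78}}]\label{f.Dickson}
Let $n\ge3$. A faithful linear representation of $\Sym(n)$ has degree at least $n-2$, and at least $n-1$ in characteristic $0$. Every field is a splitting field for $\Sym(n)$.
\end{fact}

\begin{lemma}\label{l.Module}
Let $S=\Sym(n)$ act on a connected abelian group $V\neq0$ that has no proper nontrivial connected definable $S$-invariant subgroup. Then $V$ has prime exponent $p$ or is divisible. Over $k=\mathbb{F}_p$ or $k=\mathbb{Q}$ respectively, $S$ has a representation of degree at most $\rk V$ with the same kernel as the action on $V$.
\end{lemma}
\begin{proof}
For each prime $p$, the group $pV$ is $0$ or $V$, which gives the first assertion. Let $R$ be the image of $\mathbb{Z}[S]$ in $\End(V)$; it embeds in $R\otimes k$. Minimality gives $IV=V$ for each nonzero ideal $I$ of $R$, so a product of nonzero ideals is nonzero. Thus the finite-dimensional algebra $R\otimes k$ is prime, hence simple. As $k$ is a splitting field, $R\otimes k\cong\Mat_d(k)$ for some $d$. It remains to show that $d\le\rk V$.

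Choose an integer $m$, nonzero in $k$, such that the multiples $f_i=me_{ii}$ of the diagonal matrix units lie in $R$. Each $f_iV$ is connected and nonzero, hence infinite. Applying the $f_i$ shows that $m$ kills the kernel of the sum map $f_1V\times\cdots\times f_dV\to V$. Since $mV=V$, the $m$-torsion of $V$ is finite. So the kernel is finite, and $d\le\rk V$.
\end{proof}

In the next proof, the reduction to simple groups and the idea of applying induction to centralizers follow~\cite{AlWi24a}. The aim is then to find a copy of $\Alt(n)$ inside the proper subgroup $C_H^\circ(\Alt(n))$, which induction forbids.

\begin{proof}[Proof of Proposition~\ref{p.Sym}]
Take a counterexample with $r=\rk H$ minimal, over all $n$. Set $S=\Sym(n)$ and $A=\Alt(n)$. Note that $A$ contains a copy of $\Sym(n-2)$.

\begin{claim}
We may assume that $H$ is simple, $r\ge4$, and $n=r+2$.
\end{claim}
\begin{proofclaim}
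Suppose that $N$ is a proper nontrivial connected definable normal $S$-invariant subgroup of $H$. Then $n\ge4$, and $N$ and $H/N$ have rank at most $n-3$. The group $A$ acts trivially on both. For $n\ge5$, this is because $S$ is faithful on neither, by minimality of $r$. For $n=4$, both have rank $1$ and Lemma~\ref{l.Module} applies. But automorphisms that are trivial on $N$ and on $H/N$ commute, and $A$ is nonabelian. So there is no such $N$.

If $H$ is solvable, it is therefore abelian, and by Lemma~\ref{l.Module} and Fact~\ref{f.Dickson} it is not a counterexample. So $H$ is nonsolvable and $n\ge5$. The solvable radical is finite, hence equal to $Z(H)$, and $S$ acts faithfully on $H/Z(H)$. This quotient equals its socle, so it is a direct product of fewer than $n$ simple groups, each of rank at least $3$. The simple group $A$ must normalize every factor and act faithfully on one of them. If there were several factors, then $\Sym(n-2)$ would act faithfully on a connected group of rank at most $n-5$, against minimality. Thus $H/Z(H)$ is simple.

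If $r=3$, then $n=5$ by Lemma~\ref{l.Rank3}\eqref{l.S6}, and $H$ is not a counterexample. So $r\ge4$, and we replace $H$ by $H/Z(H)$ and $S$ by $\Sym(r+2)$.
\end{proofclaim}

\begin{claim}\label{c.Corank}
Proper definable subgroups of $H$ have rank at most $r-2$, and abelian ones have rank at most $r-3$.
\end{claim}
\begin{proofclaim}
The first statement is Fact~\ref{f.Structure}\eqref{f.Hru}. Suppose that $D$ is connected and abelian of rank $r-2$, and take a conjugate $D^g\ne D$. The centralizer of $D\cap D^g$ contains both groups, so it has rank greater than $r-2$ and equals $H$. Hence $D\cap D^g=1$. This gives $2(r-2)\le r$, with equality because $r\ge4$. By Proposition~\ref{p.Ito}, $H$ is solvable, a contradiction.
\end{proofclaim}

\begin{claim}\label{c.Induction}
Let $D<H$ be connected and definable. If $\Sym(n-2)$ acts faithfully on $D$, then $n=7$ and $D$ is nonsolvable of rank $3$. Every action of $\Alt(n)$ on $D$ is trivial. In particular, $\Alt(n)$ does not embed in $D$.
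\end{claim}
\begin{proofclaim}
As $\rk D\le(n-2)-2$, the first statement follows from the minimality of $r$ and Claim~\ref{c.Corank}. A nontrivial action of $\Alt(n)$ is faithful, so it would be an action of $\Alt(7)$ on a nonsolvable group of rank $3$, against Lemma~\ref{l.Rank3}\eqref{l.S6}. Finally, a copy of $\Alt(n)$ in $D$ would act nontrivially by conjugation.
\end{proofclaim}

From now on we work in $\Gamma=H\rtimes S$. Set $M=C_H^\circ(A)$, a proper $S$-invariant subgroup of $H$.

\begin{claim}\label{c.Transposition}
$C_H^\circ(\tau)\le M$ for every transposition $\tau\in S$.
\end{claim}
\begin{proofclaim}
We may take $\tau=(n-1\;\,n)$. Set $D=C_H^\circ(\tau)$.

A count in the manner of Brauer and Fowler~\cite{BrFo55} shows that $\rk D\ge2$. Otherwise $\rk\tau^H\ge r-1$, so multiplication of pairs of distinct elements of $\tau^H$ has a fiber of rank at least $r-2$ over some $g\in H\setminus\{1\}$. A pair in this fiber is determined by its first entry, which is an involution inverting $g$. These involutions belong to $\tau H$, so they lie in one coset of $C_H(g)$. Since $\rk C_H(g)\le r-2$, Lemma~\ref{l.Coset} shows that $C_H^\circ(g)$ is abelian of rank $r-2$, against Claim~\ref{c.Corank}.

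By Claim~\ref{c.Induction}, it now suffices to place $D$ in a proper connected definable $S$-invariant subgroup. Consider the action on $D$ of $\Sym(n-2)$, the symmetric group on $\{1,\ldots,n-2\}$.

Suppose first that this action is not faithful and $n\ge7$. Then $\Alt(n-2)$ centralizes $D$. Writing $C_k=C_H^\circ(\Alt(k))$, we have
\[
H>C_3\ge C_4\ge\cdots\ge C_{n-2}\ge D.
\]
These $n-4$ groups $C_k$ have ranks between $2$ and $n-4$, so $C_k=C_{k+1}$ for some $k$. This group is normalized by the symmetric groups on $\{1,\ldots,k+1\}$ and on $\{k+1,\ldots,n\}$, hence by $S$.

Two small cases remain. In each we show that $D=C_H^\circ(\rho)$ for some $\rho\in S$ with $\langle C_S(\tau),C_S(\rho)\rangle=S$, so that $D$ is itself $S$-invariant. If the action is not faithful and $n=6$, then $(12)(34)$ centralizes $D$, and so does $\rho=(12)(34)(56)$. As $\rk D\ge2=r-2$, we get $D=C_H^\circ(\rho)$. If the action is faithful, then $n=7$, $r=5$, and $D$ is nonsolvable of rank $3$. Take $\rho=(56)$. The group $D\cap C_H^\circ(\rho)$ has rank at least $3+3-5=1$ and is normalized by $\Sym(4)$. By Lemma~\ref{l.Rank3}\eqref{l.S4} it equals $D$, and so $D=C_H^\circ(\rho)$.
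\end{proofclaim}

Let $\Omega=H/M$, a set of degree $1$, and let $x$ be the trivial coset. The group $\Gamma$ acts on $\Omega$, with $\Gamma_x=MS$.

\begin{claim}\label{c.Fixed}
The group $A$ has finitely many fixed points on $\Omega$, and so does each nontrivial element of $M$.
\end{claim}
\begin{proofclaim}
For $u=gx$ with $g\in H$, set $A(u)=gAg^{-1}$; this group centralizes $H_u$. The map $u\mapsto A(u)$ is finite-to-one, because $M$ has finite index in $C_H(A)=N_H(A)$.

If $A$ fixes $gx$, then $g^{-1}Ag\le M\times A$. The projection of $g^{-1}Ag$ to $M$ is trivial by Claim~\ref{c.Induction}, so $A(gx)=A$. This proves the first statement.

Let $1\ne m\in M$. Set $D=C_H^\circ(m)<H$ and $C=C_\Gamma(m)\cap C_\Gamma(D)$. The subgroup $C\cap D$ is central and of finite index in $C$, so the derived group $C'$ is finite by Schur's theorem. If $m$ fixes $u$, then $A(u)$ centralizes $m$. It therefore normalizes $D$, and it centralizes $D$ by Claim~\ref{c.Induction}. Being perfect, $A(u)$ lies in $C'$. This leaves finitely many choices for $u$.
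\end{proofclaim}

\begin{claim}\label{c.Orbit}
Some $M$-orbit $O\subseteq\Omega$ is $A$-invariant and is not fixed pointwise by $A$.
\end{claim}
\begin{proofclaim}
By Claim~\ref{c.Fixed}, the set $E=\{(m,u)\in M\times\Omega: m\ne1,\ mu=u\}$ has rank at most $\rk M$.

Suppose that $\rk M\ge\rk\Omega$. The bound on $\rk E$ gives a point $u$ with $\rk M_u\le\rk M-\rk\Omega$. Then $O=Mu$ is the unique generic $M$-orbit, so it is $A$-invariant. As $O$ is infinite, $A$ does not fix it pointwise.

Now suppose that $\rk M<\rk\Omega$. For a transposition $\tau$, consider the map $\tau^H\to\Omega$ given by $\theta\mapsto\theta x$. The elements of the fiber over $u$ are involutions in $\tau H$ swapping $x$ and $u$, so they lie in one coset of $M_u$. Hence the union of the fibers with more than one element has rank at most $\rk E$, which is less than $\rk\Omega$. On the other hand, $\rk\tau^H\ge\rk\Omega$ by Claim~\ref{c.Transposition}. So the map is injective on a set of rank at least $\rk\Omega$, and its image is generic.

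We can therefore choose a point $u$, not fixed by $A$, such that for every transposition $\tau$ some element of $H\tau$ swaps $x$ and $u$. Multiplying an even number of these elements, we obtain for each $a\in A$ an element $ha\in Ha$ fixing both $x$ and $u$. Since $a$ fixes $x$, we have $h\in M$, and so $au=h^{-1}u\in Mu$. Thus $O=Mu$ is as required.
\end{proofclaim}

The simple group $A$ acts faithfully on $O$, commutes with $M$, and contains a four-group. By Claim~\ref{c.Fixed} and Proposition~\ref{p.Regular}, $M$ acts regularly on $O$. The permutations commuting with a regular group form a group isomorphic to it, so $A$ embeds in $M$. This contradicts Claim~\ref{c.Induction} and proves Proposition~\ref{p.Sym}.
\end{proof}

\section{Proof of the main result}

Let $(G,X)$ be as in the Theorem, where we may assume $t\ge2$. Fix $(x_1,\ldots,x_t)\in\mathcal{O}$, write $G_{[m]}$ for the pointwise stabilizer of $x_1,\ldots,x_m$, and set
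\[
x=x_{t-1},\qquad y=x_t,\qquad K=G_{[t-2]},\qquad H=G_{[t-1]}=K_x.
\]
We need two more standard results.

\begin{fact}[{\cite[Lemma~1.8(3)]{BoCh08}}]\label{f.Degree}
An infinite set carrying a generically $2$-transitive action has Morley degree $1$.
\end{fact}

\begin{fact}[{Nesin; see \cite[Theorem~9.21]{BoNe94}}]\label{f.Nesin}
A connected solvable group has a nilpotent normal subgroup with divisible abelian quotient.
\end{fact}

The observations in the next lemma also appear in \cite{AlWi18,AlWi24b}.

\begin{lemma}\label{l.Setup}
The following hold.
\begin{enumerate}
\item $H$ and $K$ are connected of ranks $r$ and $2r$, and $H$ acts regularly on the generic subset $Hy$ of $X$.
\item Each permutation of $x_1,\ldots,x_t$ is induced by a unique element of $G$.
\item\label{l.Faithful} Only the identity of $G$ fixes $y$ and centralizes $H$. In particular, $\Sym(t-1)$ acts faithfully on $H$.
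\end{enumerate}
\end{lemma}
\begin{proof}
We have $\rk G=\rk\mathcal{O}=tr$, so $\rk G_{[m]}\ge(t-m)r$. The map $g\mapsto(gx_{m+1},\ldots,gx_t)$ embeds $G_{[m]}$ in $X^{t-m}$, which has rank $(t-m)r$ and, by Fact~\ref{f.Degree}, degree $1$. This gives the first part. The second holds because $\mathcal{O}$, the only generic orbit, is invariant under permutations of the coordinates. Finally, an element that fixes $y$ and centralizes $H$ fixes $Hy$ pointwise. It is trivial because $(Hy)^t$ meets $\mathcal{O}$.
\end{proof}

Let $w\in K$ be the element swapping $x$ and $y$. We now exclude the two alternatives of Proposition~\ref{p.Sym}.

\begin{proposition}\label{p.NotElementary}
$H$ is not an elementary abelian $p$-group.
\end{proposition}
\begin{proof}
Suppose that it is. Since $H\cap H^w=K_x\cap K_y=1$, we have $K=\langle H,H^w\rangle$, and $K$ is solvable by Proposition~\ref{p.Ito}. Moreover $K=HK'$, so every abelian quotient of $K$ is killed by $p$. By Fact~\ref{f.Nesin}, $K$ is nilpotent. But then $K=HK'$ forces $K=H$, which is false.
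\end{proof}

\begin{proposition}\label{p.NotRank3}
If $r=3$ and $t=6$, then $H$ is solvable.
\end{proposition}
\begin{proof}
Suppose not. Let $\Sigma\cong\Sym(4)$ be the subgroup of $G$ that permutes $x_1,\ldots,x_4$ and fixes $x$ and $y$. It normalizes $H$ and $K$, and it meets $K$ trivially. The orbit $\Omega=Kx$ contains $y=wx$. Partition it into $H$-invariant sets as
\[
\Omega=Hy\sqcup\Phi\sqcup Y,
\]
where $\Phi$ is the set of fixed points of $H$. As $Hy$ is generic, $\rk Y\le2$.

We first show that $\Phi$ is finite. We have $\Phi=Nx$ for $N=N_K(H)$. The group $N$ preserves the generic $H$-orbit, so $N=N_yH$ and $\Phi=N_yx$. By Lemma~\ref{l.Setup}\eqref{l.Faithful}, $N_y\Sigma$ acts faithfully on $H$, so it embeds in $\PGL_2(F)$ as in Lemma~\ref{l.Rank3}. The image of $N_y$ is a proper definable subgroup normalized by $\Sigma$, and is therefore finite.

For $u\in Y$, the group $H_u$ has rank at most $2$. If it has rank $2$, then $H_u^\circ$ is nonabelian by Lemma~\ref{l.Rank3}\eqref{l.Cent}. So Lemma~\ref{l.Coset} gives:
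\begin{itemize}
\item[$(\dagger)$] for $u\in Y$, the involutions in any coset of $H_u$ in $G$ form a set of rank at most $1$.
\end{itemize}
Let $\sigma\in\Sigma$ be a transposition. We estimate $\rk\sigma^K$ in two ways.

Consider the map $\sigma^K\to\Omega$ given by $\theta\mapsto\theta x$. The fiber over $u$ consists of involutions in $\sigma K$ swapping $x$ and $u$, so it lies in one coset of $H_u$. Thus the fibers have at most one element over $Hy$, rank at most $3$ over the finite set $\Phi$, and rank at most $1$ over $Y$. Hence $\rk\sigma^K\le3$.

For the other estimate, we bound the set of fixed points of $\sigma$ on $\Omega$. By Lemma~\ref{l.Rank3}\eqref{l.Cent}, $\rk C_H(\sigma)\le1$, so $\rk\sigma^H\ge2$. The fixed points of $\sigma$ in $Hy$ form the set $C_H(\sigma)y$, of rank at most $1$. Next, the elements of $\sigma^H$ fixing a given $u\in Y$ lie in one coset of $H_u$, so $(\dagger)$ yields
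\[
\rk\{(\theta,u)\in\sigma^H\times Y:\theta u=u\}\le3.
\]
The fibers of this set over $\sigma^H$ are translates of one another, so the fixed points of $\sigma$ in $Y$ also have rank at most $1$. The orbit $C_K(\sigma)x$ consists of fixed points of $\sigma$, so it has rank at most $1$, and the stabilizer of $x$ in $C_K(\sigma)$ is $C_H(\sigma)$. Therefore $\rk C_K(\sigma)\le2$ and $\rk\sigma^K\ge4$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Theorem]
Suppose that $t\ge r+3$, and set $n=t-1\ge3$. By Lemma~\ref{l.Setup}, $\Sym(n)$ acts faithfully on the connected group $H$, of rank $r\le n-2$. By Proposition~\ref{p.Sym}, either $H$ is elementary abelian, or $t=6$ and $H$ is nonsolvable of rank $3$. Propositions~\ref{p.NotElementary} and~\ref{p.NotRank3} exclude both cases.
\end{proof}

\end{document}
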